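# A short proof that the twisted Bökstedt spectral sequence is a spectral sequence of commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Niel proved that the twisted Bökstedt spectral sequence of a commutative ring $C_p$-spectrum $R$ is a spectral sequence of commutative $\underline E_\star(R)$-algebras. We give a short direct proof, including a proof of the Leibniz rule. It treats all pages at once, works for every finite cyclic group, and uses neither flatness nor triviality of the action on $E$. We also recover Van Niel's computation for Real bordism without a spectral sequence.

## 1. Introduction

Let $G=C_n$, with generator $\gamma=e^{2\pi i/n}$, and let $R$ be a commutative orthogonal ring $G$-spectrum. The twisted cyclic bar construction of [ABGHLM] is the simplicial $G$-spectrum
$$T_q=R^{\wedge(q+1)}.$$
Degeneracies insert the unit. Faces multiply adjacent factors, except that the last face moves the last factor to the front, applies $\gamma$ to it, and then multiplies. The realization $T=|T_\bullet|$ is the underlying $G$-spectrum of $\mathrm{THH}_G(R)$. Let $F_s\subset T$ be the $s$-skeleton, so that $F_0=R$ and $F_s=*$ for $s<0$.

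For a $G$-spectrum $E$, this filtration gives a spectral sequence of Mackey functors
$$E^r_{s,\alpha}\Longrightarrow \underline E_{s+\alpha}(T),\qquad d^r\colon E^r_{s,\alpha}\to E^r_{s-r,\alpha+r-1},\qquad \alpha\in RO(G).$$
This is the *twisted Bökstedt spectral sequence* of Adamyk, Gerhardt, Hess, Klang and Kong. They identify $E^2$ with the twisted Hochschild homology of $\underline E_\star(R)$ when $E$ is a commutative ring, $\gamma$ acts trivially on $E$, and $\underline E_\star(R)$ is flat over $\underline E_\star$ [AGHKK, Theorem 4.2.7]. We will not need that identification.

**Theorem A.** *Let $R$ be a commutative ring $G$-spectrum, and let $E$ be a homotopy commutative ring $G$-spectrum.*

*(a) $T$ is a commutative $R$-algebra in $G$-spectra.*

*(b) The spectral sequence is one of commutative $\underline E_\star(R)$-algebras. That is, for every $r\ge1$:*

- *$E^r$ is an $\underline E_\star(R)$-algebra, graded commutative with respect to total degree;*
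- *$d^r$ vanishes on the image of $\underline E_\star(R)$, and for $x\in E^r_{s,\alpha}$ and $y\in E^r$,*
$$d^r(xy)=d^r(x)\,y+(-1)^{s+\dim\alpha^G}\,x\,d^r(y);$$
- *the isomorphism $E^{r+1}\cong H(E^r,d^r)$ is one of $\underline E_\star(R)$-algebras.*

### Previous results

The nonequivariant multiplicative structure was studied by Angeltveit and Rognes [AR]. In the twisted case, [AGHKK, Proposition 4.2.8] gives a spectral sequence of $\underline E_\star$-algebras.

For $n$ prime, Van Niel proved (a) in [VN, Theorem 1.2]. The main structural theorem of that paper, [VN, Theorem 1.3], is (b) for $n$ prime under the hypotheses of [AGHKK] listed above. Its proof has three stages:

1. It identifies $T_\bullet$ with the relative tensor of $R$ and an edgewise subdivided circle.
2. It builds the product from the fold map of an equivariant wedge of such circles.
3. It introduces a second spectral sequence, for $T\wedge_RT$, and compares the two by a Künneth isomorphism and an induction on pages. The compatibility of the cross product with the higher differentials is taken as known.

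There is also a general $\infty$-categorical route to results of this kind. Keenan and Péroux [KP] show, using promonoidal $\infty$-categories, that the skeletal filtration is lax symmetric monoidal. Together with the pairing theorem in Hedenlund's thesis [He], this makes the spectral sequence of a simplicial $E_\infty$-ring multiplicative.

### What is new

The contribution is a proof that needs none of the three stages above and quotes no theorem on multiplicative spectral sequences. We exhibit $E^r$ as a quotient of the commutative ring
$$A^r=\bigoplus_s\underline E_\star(F_s/F_{s-r}).$$
The summand with $s=0$ is $\underline E_\star(R)$, so the algebra structure is automatic and no relative smash product is needed. A single boundary computation gives both the product on every page and the Leibniz rule.

The proof also removes four hypotheses of [VN, Theorem 1.3]: primality of $n$, flatness, triviality of the action on $E$, and strict commutativity of $E$.

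The techniques are classical. The boundary computation is a form of the usual formula for the boundary of a product; compare [D1, §4] and [Ba, Lemma A.3.1]. Working with the rings $A^r$ is in the spirit of Douady [Do] and of Burklund's Leibniz rule [CDvN, Theorem 2.34].

Section 2 fixes conventions, and Section 3 is the whole proof. Section 4 identifies the product with the usual one. Section 5 reproves the remaining theorem of Van Niel's introduction, [VN, Theorem 1.1].

## 2. Conventions

**Spectra.** We use orthogonal $G$-spectra with the genuine equivalences. We suppress change of universe, which is a symmetric monoidal equivalence of point-set categories.

As in [VN, §5.1], twisted THH is derived by taking $R$ cofibrant in the model structure of [BDS]. The unit $\mathbb S\to R$ and the map $*\to R$ are then $\mathbb S$-cofibrations of $G$-spectra. These cofibrations are closed under pushout products and are Hurewicz cofibrations, hence spacewise closed inclusions. In particular the maps $F_{s-1}\to F_s$ are cofibrations, and all quotients of spectra below are homotopy cofibers.

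Geometric realization is strong symmetric monoidal: $|X_\bullet|\wedge|Y_\bullet|\cong|X_\bullet\wedge Y_\bullet|$. Both sides preserve colimits in each variable, so this follows from Milnor's homeomorphism $\Delta^s\times\Delta^t\cong|\Delta[s]\times\Delta[t]|$; compare [EKMM, X.1].

**Homology.** Write $h(X)=\underline E_\star(X)$. The multiplication of $E$ gives a natural external product $h(X)\,\square\,h(Y)\to h(X\wedge Y)$, which is associative, unital and graded commutative [LM, Theorem 5.1].

For $x$ of degree $\alpha$, put $\varepsilon(x)=(-1)^{\dim\alpha^G}$. In the standard conventions [D2, Proposition 1.2], this is the sign for moving $S^1$ past $S^\alpha$. Smashing with a fixed spectrum preserves cofiber sequences, so the connecting maps satisfy
$$
\begin{aligned}
\partial(x\times y)&=\partial x\times y &&\text{for a pair }(X\wedge Y,\;X'\wedge Y),\\
\partial(x\times y)&=\varepsilon(x)\,x\times\partial y &&\text{for a pair }(X\wedge Y,\;X\wedge Y').
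\end{aligned}\tag{1}
$$

In algebra, "ring" will mean graded Green functor, and "element" will mean homogeneous element at an orbit $G/H$. Pairings of Mackey functors are determined by their values at orbits, so identities between them can be checked on elements. All images and quotients below are taken along maps of Mackey functors, so compatibility with restrictions and transfers is inherited.

**The spectral sequence.** We use the Cartan–Eilenberg description of the spectral sequence of a filtration [CE, XV.7]. For $r\geq1$ put
$$A^r_s=h(F_s/F_{s-r}),\qquad A^r=\bigoplus_sA^r_s.$$
Let $x\mapsto\bar x$ be the projection $A^r_s\to A^1_s$, and let $\delta_r$ be the composite
$$\delta_r\colon A^r_s\xrightarrow{\ \partial\ }h(F_{s-r})\longrightarrow A^1_{s-r}.$$
Then, with $B^1=0$,
$$Z^r=\{\bar x:x\in A^r\},\qquad B^r=\delta_{r-1}(A^{r-1}),\qquad E^r=Z^r/B^r,\qquad d^r[\bar x]=[\delta_rx].\tag{2}$$
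The kernel of $d^r$ is $Z^{r+1}/B^r$, and its image is $B^{r+1}/B^r$. The term $E^r_{s,\alpha}$ is the part in filtration $s$ and total degree $s+\alpha$.

## 3. Proof of Theorem A

**Step 1. $T$ is a commutative $R$-algebra.**

Since $R$ is commutative, its multiplication is a ring map. So are the unit, $\gamma$, and the permutations of smash factors. Thus $T_\bullet$ is a simplicial commutative ring $G$-spectrum. The degeneracies give a ring map to $T_\bullet$ from the constant simplicial object on $T_0=R$. Realizing this map proves (a).

**Step 2. The product of $T$ carries $F_s\wedge F_t$ into $F_{s+t}$.**

The canonical simplicial map $\Delta[s]_+\wedge T_s\to T_\bullet$ realizes to a spacewise surjection onto $F_s$, and smash products preserve such surjections. It therefore suffices to show that the realization of
$$(\Delta[s]\times\Delta[t])_+\wedge T_s\wedge T_t\longrightarrow T_\bullet\wedge T_\bullet\longrightarrow T_\bullet\tag{3}$$
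lands in $F_{s+t}$. It does, because $\Delta[s]\times\Delta[t]$ has dimension $s+t$.

Passing to quotients gives products
$$F_s/F_{s-r}\wedge F_t/F_{t-r}\longrightarrow F_{s+t}/F_{s+t-r},$$
which inherit associativity, unitality and commutativity from $T$. Hence $A^r$ is a graded commutative ring, $A^r_0=h(R)$ is a subring, and $x\mapsto\bar x$ is a map of $h(R)$-algebras.

**Step 3. For $x\in A^r_s$ and $y\in A^r_t$,**
$$\delta_r(xy)=\delta_r(x)\,\bar y+\varepsilon(x)\,\bar x\,\delta_r(y).\tag{4}$$

Put $(X,X')=(F_s,F_{s-r})$, $(Y,Y')=(F_t,F_{t-r})$ and $k=s+t-r$. Let
$$W=(X'\wedge Y)\cup_{X'\wedge Y'}(X\wedge Y'),$$
so that $(X\wedge Y)/W=X/X'\wedge Y/Y'$. Multiplication is a map of pairs $(X\wedge Y,W)\to(F_{s+t},F_k)$. By naturality,
$$\delta_r(xy)=m_*\,\partial(x\times y),$$
where $m\colon W\to F_k/F_{k-1}$ is induced by multiplication.

Now $X'\wedge Y'$ multiplies into $F_{k-r}\subset F_{k-1}$. So $m$ factors through the wedge
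$$W/(X'\wedge Y')=(X'\wedge Y/Y')\ \vee\ (X/X'\wedge Y').$$
The homology of this wedge is a direct sum, and we compute the two components of $\partial(x\times y)$ in it.

The projection of $W$ onto the first summand extends to a map of pairs
$$(X\wedge Y,\;W)\longrightarrow(X\wedge Y/Y',\;X'\wedge Y/Y'),$$
which is the identity on quotients. By (1), the first component is $\partial x\times y$. Collapsing $X'$ instead of $Y'$ shows that the second component is $\varepsilon(x)\,x\times\partial y$.

On the first summand, $m$ is the composite
$$X'\wedge Y/Y'\longrightarrow F_{s-r}/F_{s-r-1}\wedge F_t/F_{t-1}\longrightarrow F_k/F_{k-1},$$
so it sends $\partial x\times y$ to $\delta_r(x)\,\bar y$. Likewise it sends $x\times\partial y$ to $\bar x\,\delta_r(y)$. Adding the two contributions gives (4).

**Step 4. Conclusion.**

As the image of $A^r$, the Mackey functor $Z^r$ is an $h(R)$-subalgebra of $A^1$. We claim that $B^r$ is an ideal in $Z^r$. This is trivial for $r=1$.

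For $r\ge2$, take $w\in A^{r-1}$ and $y\in A^r_t$, and let $y'$ be the image of $y$ in $A^{r-1}_t$. Then $\delta_{r-1}y'=0$, because $\partial y'\in h(F_{t-r+1})$ comes from $h(F_{t-r})$. So (4) gives
$$\delta_{r-1}(w)\,\bar y=\delta_{r-1}(wy')\in B^r,$$
which proves the claim.

Thus $E^r=Z^r/B^r$ is a commutative $h(R)$-algebra. By (2), formula (4) is the required Leibniz rule. The differential vanishes on the image of $h(R)=A^r_0$, because $A^1_{-r}=0$. In particular $d^r$ is $h(R)$-linear in the graded sense.

Finally, $E^{r+1}$ and $H(E^r,d^r)$ are both $Z^{r+1}/B^{r+1}$, with product and unit induced from $A^1$. This proves (b). ∎

## 4. The product is the usual one

**On $E^\infty$.** The term $E^\infty_s$ and the $s$-th filtration quotient of $h(T)$ are the same quotient of $h(F_s)$. Both products are induced by $F_s\wedge F_t\to F_{s+t}$. So $E^\infty$ is the associated graded $h(R)$-algebra of $h(T)$.

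**On $E^1$ and $E^2$.** Let $\iota_s$ be the fundamental class of $\Delta^s/\partial\Delta^s$. For $a\in h(T_s)$, let $[a]\in E^1_s$ be the image of $\iota_s\times a$ under
$$\Delta^s/\partial\Delta^s\wedge T_s\to F_s/F_{s-1}.$$
This is the standard identification of $E^1$ with the normalized chain complex of $h(T_\bullet)$.

For $b\in h(T_t)$, the product $[a][b]$ is the image of $\varepsilon(a)^t\,\iota_s\times\iota_t\times a\times b$ under the map of quotients induced by (3). That map collapses the $(s+t-1)$-skeleton of $|\Delta[s]\times\Delta[t]|$. What remains is a wedge of spheres, one for each $(s,t)$-shuffle $(\mu,\nu)$, and $\iota_s\times\iota_t$ has degree $\operatorname{sgn}(\mu,\nu)$ on the corresponding sphere. Hence
$$[a][b]=\varepsilon(a)^t\sum_{(\mu,\nu)}\operatorname{sgn}(\mu,\nu)\,[\,s_\nu a\cdot s_\mu b\,],$$
where $s_\mu$ and $s_\nu$ are the iterated degeneracies. This is the shuffle product. Under the hypotheses of [AGHKK], the product on $E^2$ is therefore the usual product on twisted Hochschild homology.

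## 5. Real bordism without a spectral sequence

Let $G=C_2$, let $\rho$ be its regular representation, and let $R=MU_{\mathbb R}$. Let $\underline F$ be the Green functor with $\underline F(G/G)=\mathbb F_2$ and $\underline F(G/e)=0$, and let $\underline{\mathbb F}_2$ be the constant Green functor.

**Theorem B.** *For $E=H\underline F$ or $E=H\underline{\mathbb F}_2$, there is an equivalence of $E$-modules*
$$E\wedge T\ \simeq\ \bigvee_I\ \Sigma^{\sum_{i\in I}(1+i\rho)}\,E\wedge MU_{\mathbb R},$$
*where $I$ runs over the finite sets of positive integers. Consequently, as $\underline E_\star$-modules,*
$$\underline E_\star(T)\cong\underline E_\star[b_1,b_2,\dots]\ \square_{\underline E_\star}\ \Lambda_{\underline E_\star}(z_1,z_2,\dots),\qquad |b_i|=i\rho,\quad |z_i|=1+i\rho.$$

The homology statement is [VN, Theorem 1.1] for $\underline F$ and [AGHKK, Theorem 4.3.4] for $\underline{\mathbb F}_2$. Both were proved with the spectral sequence. We instead apply the classical Koszul argument directly to spectra.

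*Proof.* We work in the $\infty$-category of genuine $G$-spectra, where $E$ and $R$ are $E_\infty$-rings; no norms are needed. The ring $E$ is Real oriented, since it receives a ring map from the Real oriented ring $H\underline{\mathbb Z}$.

As in [VN], we use the standard consequence of a Real orientation [HHR, Corollary 5.18]: $E\wedge R$ is the free $E$-module on the monomials in classes $b_i\in\pi^G_{i\rho}(E\wedge R)$, $i\ge1$.

*The twist fixes each $b_i$.* Units of the Burnside ring act on $E$-modules through $\pi_0^GE=\mathbb F_2$, hence trivially. In particular, no commutation signs occur below.

Self-maps of $E$ are detected on $\underline\pi_0E$, which has no nontrivial automorphism. So $\gamma_E\simeq1$. Naturality of $\gamma$ now gives
$$(1\wedge\gamma_R)\circ b_i=\gamma_{E\wedge R}\circ b_i=b_i\circ\gamma_{S^{i\rho}}=b_i,$$
because $\gamma_{S^{i\rho}}$ is a unit of the Burnside ring.

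*A relative smash product.* Let $Q=E\wedge R\wedge R$, and write $\mu$ for the multiplication of $R$. Let $P$ and $P'$ denote $E\wedge R$, made into a $Q$-algebra by $\mu$ and by $\mu(1\wedge\gamma)$ respectively.

The bar resolution $R^{\wedge(\bullet+2)}\to R$ consists of induced $R\wedge R$-modules, and its base change along $\mu(1\wedge\gamma)$ is $T_\bullet$. Hence
$$E\wedge T\simeq P\wedge_QP'.$$
Let $b_i'$ and $b_i''$ be the two images of $b_i$ in $\underline\pi_\star Q$, and put $y_i=b_i'-b_i''$. Then
$$\underline\pi_\star Q=\underline E_\star[b'_1,b'_2,\dots,y_1,y_2,\dots].$$
Each $y_i$ maps to zero in both $P$ and $P'$. So multiplication by $y_i$ is null, as a module map, on every module over either ring.

*The Koszul construction.* Put $K_0=Q$, and let $K_j$ be the cofiber of $y_j\colon\Sigma^{j\rho}K_{j-1}\to K_{j-1}$ in $Q$-modules. The $y_j$ form a regular sequence at each orbit, so
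$$\underline\pi_\star K_j=\underline\pi_\star Q/(y_1,\dots,y_j).$$
Since $y_j$ is null on $P$, the map $Q\to P$ extends successively over the $K_j$. The resulting map $\operatorname{colim}_jK_j\to P$ is an isomorphism on $\underline\pi_\star$, hence an equivalence.

Put $L_j=K_j\wedge_QP'$, so that $L_0=E\wedge R$ and $\operatorname{colim}_jL_j\simeq E\wedge T$. Since $y_j$ is null on the $P'$-module $L_{j-1}$,
$$L_j\simeq L_{j-1}\vee\Sigma^{1+j\rho}L_{j-1},$$
with $L_{j-1}\to L_j$ the inclusion of the first summand. Passing to the colimit proves the theorem. ∎
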